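\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\AA{{\mathbb A}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\cO{{\mathcal O}}
\def\cY{{\mathcal Y}}
\def\fm{{\mathfrak m}}
\def\fs{{\mathfrak s}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\IN}{\operatorname{in}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GKdim}{\operatorname{GKdim}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Involutivity for Arbitrary Weights]
{Involutivity of Characteristic Varieties \\ for Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integer vector $(u,v)$ with all $u_i+v_i>0$ filters the Weyl
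algebra $A_n(k)$ and attaches a characteristic variety to each
finitely generated module.  This variety need not be involutive, but
G.~G.~Smith proved that its irreducible components have dimension at
least $n$.  We prove an involutivity theorem that holds for every such
vector.  It is a sequence of rank inequalities, of which the first is
Gabber's theorem and the last is Smith's.

The inequalities are optimal: a coordinate subspace occurs as a
component if and only if it satisfies them.  For positive weights,
this determines the simplicial complexes that arise as characteristic
varieties.  We also settle the case of equality in Smith's bound.  The
components of dimension $n$ are exactly the components of the initial
degenerations of Lagrangian varieties.
\end{abstract}

\maketitle

\section{Introduction}

The involutivity theorem of Sato, Kawai and Kashiwara~\cite{SKK} and
Gabber~\cite{G} is the basic constraint on the characteristic variety
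of a system of linear partial differential equations.  Gr\"obner basis
methods replace the order filtration of the Weyl algebra by the
filtration attached to a weight vector, and then involutivity can
fail.  Smith~\cite{Sm} showed that one of its consequences survives:
in $n$ variables, no irreducible component has dimension less than
$n$.  In this paper we find what becomes of involutivity itself, and
we use the answer to study which varieties occur as components.

Generic weights are of particular interest.  For a given module, and
for all weights outside finitely many hyperplanes, the characteristic
variety is a union of coordinate subspaces and so is encoded by a
simplicial complex; see \cite{ACG,SST,Sm}.  Smith's theorem bounds the
size of the facets from below.  We shall determine the possible facets
exactly.

Let $k$ be an algebraically closed field of characteristic zero.  The
Weyl algebra $A=A_n(k)$ has generators
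$(z_1,\dots,z_{2n})=(x_1,\dots,x_n,y_1,\dots,y_n)$ with
$[y_i,x_j]=\delta_{ij}$ and $[x_i,x_j]=[y_i,y_j]=0$.  We use the same
letters for the variables of the coordinate ring $S$ of $\AA^{2n}$.
Fix $w=(u,v)\in\ZZ^n\times\ZZ^n$ such that
\[
c_i:=u_i+v_i>0\qquad\text{for all } i,
\]
and call $c_i$ the {\sf level} of $x_i$ and $y_i$.  The entries of $w$
may be negative.  Giving $z_l$ degree $w_l$ filters $A$ with
associated graded ring $S$, and every finitely generated left
$A$-module $M$ has a characteristic variety
$\Ch_w(M)\subseteq\AA^{2n}$.  For an integer $c$, put
\[
m_c=\#\{i: c_i<c\},\qquad
\{f,g\}_c=\sum_{c_i=c}\left(
\frac{\partial f}{\partial y_i}\frac{\partial g}{\partial x_i}-
\frac{\partial f}{\partial x_i}\frac{\partial g}{\partial y_i}\right).
\]
Given $f_1,\dots,f_r\in S$, let $\Delta_c$ be their $r\times 2m_c$
Jacobian matrix with respect to the variables of level less than $c$.
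Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be a finitely generated $A$-module, let $Z$ be an irreducible
component of $\Ch_w(M)$, and let $f_1,\dots,f_r\in S$ vanish on $Z$.
For every integer $c$, at every point of $Z$, one has
\[
\rk\begin{pmatrix}
\big(\{f_i,f_j\}_c\big)_{i,j} & \Delta_c\\[2pt]
-\Delta_c^{\mathsf T} & 0
\end{pmatrix}\le 2m_c .
\]
\end{theorem}

\noindent By extension of scalars, the theorem holds over every field
of characteristic zero.

The two extreme cases were known.  When $c$ is the lowest level, we
have $m_c=0$ and the theorem says that the ideal of $Z$ is closed
under $\{\,,\}_c$.  This is what Gabber's theorem gives for the weight
$w$; it is full involutivity if all levels are equal, and otherwise it
involves only some of the variables.  When $c$ exceeds every level,
the bracket is zero and the theorem says that $\dim Z\ge n$.  This is
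\cite[Theorem~1.1]{Sm}, of which we obtain a new proof.  That bound is
used in the study of hypergeometric systems~\cite{SW,T}, and
Boldini~\cite{Bo} has compared the varieties attached to different
nonnegative weights, but to our knowledge the intermediate
inequalities are new.  They imply that every nonempty fibre of the
projection of $Z$ to the coordinates of level at least $c$ has
dimension at least $m_c$.  For instance, when $n=3$ and $c_1<c_2<c_3$,
the subspace $y_1=x_2=y_2=0$ is allowed by the theorems of Gabber and
Smith, but it violates the inequality for $c=c_2$.

Our second result shows that the inequalities cannot be improved.  For
a coordinate subspace $T$, call an index $i$ {\sf null} if both $x_i$
and $y_i$ vanish on $T$, and {\sf full} if neither does.  We say that
$T$ satisfies the {\sf ballot condition} if
\[
\#\{\text{null } i : c_i\le c\}\le\#\{\text{full } i: c_i<c\}
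\qquad\text{for all } c .
\]

\begin{theorem}\label{ballot}
A coordinate subspace is an irreducible component of $\Ch_w(M)$ for
some finitely generated $M$ if and only if it satisfies the ballot
condition.  If all entries of $w$ are positive, then a union of
coordinate subspaces equals $\Ch_w(M)$ for some finitely generated $M$
if and only if each of its irreducible components satisfies the ballot
condition.
\end{theorem}

\noindent When the levels are distinct, exactly
$\binom{2n}{r}-\binom{2n}{r-2}$ of the $\binom{2n}{r}$ coordinate
subspaces of codimension $r\le n$ occur.  For $r=n$ this is the
Catalan number $C_{n+1}$.

The third result describes all components, linear or not, for which
Smith's bound is attained.  We write $\IN_wL$ for the zero set of the
initial ideal of a variety $L$.

\begin{theorem}\label{minimal}
An irreducible variety $Z\subset\AA^{2n}$ of dimension $n$ is a
component of $\Ch_w(M)$ for some finitely generated $M$ if and only if
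it is a component of $\IN_wL$ for some Lagrangian subvariety
$L\subset\AA^{2n}$.  In that case $M$ may be chosen holonomic.
\end{theorem}

\noindent Every irreducible $w$-homogeneous hypersurface is the
characteristic variety of a module $A/AP$, so this completes the list
of components for $n\le2$.  We do not classify the nonlinear
components with $n<\dim Z<2n-1$.  In particular, we do not know
whether each of them is a component of $\IN_w$ of an involutive
variety.

To prove Theorem~\ref{main}, we view a characteristic variety as the
reduction of a module on a polydisc over a valued field.  We shrink
the polydisc until all levels become equal and Gabber's theorem
applies, moving its centre along the way so that a violation of the
inequalities would persist.  The recentring is modelled on the
Newton--Puiseux algorithm, and the shrinking is a Gr\"obner walk as in
\cite[Section~6]{Sm}.  Initial ideals over valued fields come from
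tropical geometry~\cite{CM,MS}; for Weyl algebras in this setting see
\cite{HO,Hs}.  The necessity in Theorem~\ref{minimal} rests on
Bitoun's theorem on $p$-supports~\cite{Bi}.  The idea that a
characteristic variety is a limit of $p$-supports is due to
Kontsevich~\cite{K}, who stated it for the order and Bernstein
filtrations.

Section~2 fixes conventions and restates the rank inequalities in
terms of conormal spaces.  Section~3 studies their behaviour under
degeneration, and Section~4 treats initial ideals over a field of
generalized power series.  Section~5 relates Lagrangian varieties to
holonomic modules and constructs the examples needed for sharpness.
The three theorems are proved in Section~6.

\section{Filtrations, Brackets and Conormal Spaces}

All modules are finitely generated left modules, unless they are
introduced only to contain such a module.  Varieties are closed,
reduced and possibly reducible.

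\subsection*{Initial varieties}
For $\lambda\in\ZZ^{2n}$ and $f\in S$, the initial form $\IN_\lambda f$
is the sum of the terms of largest $\lambda$-degree.  For a subspace
$W$, we let $\IN_\lambda W$ be the span of the initial forms of its
elements; it has the same dimension as $W$ when this is finite.  If
$X$ is the zero set $V(J)$ of an ideal $J$, then
$\IN_\lambda X:=V(\IN_\lambda J)$ depends only on $X$.  It is the
fibre at $\tau=0$ of the closure of
\[
\{(\tau^{\lambda_1}z_1,\dots,\tau^{\lambda_{2n}}z_{2n},\tau):
z\in X,\ \tau\ne0\}.
\]
Hence $\IN_\lambda$ commutes with finite unions.  If $X$ is
irreducible, then $\IN_\lambda X$ is empty or has pure dimension
$\dim X$.

\subsection*{Characteristic varieties}
The variety $\Ch_w(M)$ is the support of $\gr M$ for any good
filtration on $M$.  We use the following standard facts; see
\cite{Sm,SW}.  With initial forms in $A$ defined through the basis of
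standard monomials $z^\alpha=x^ay^b$, one has
$\Ch_w(A/I)=V(\IN_wI)$.  For a submodule $M'\subseteq M$, one has
$\Ch_w(M)=\Ch_w(M')\cup\Ch_w(M/M')$.  Thus every component of
$\Ch_w(M)$ is a component of the characteristic variety of a cyclic
submodule.  Multiplying $w$ by a positive integer does not change
$\Ch_w(M)$, and the characteristic variety of an external tensor
product is the product of the characteristic varieties.  The
symplectic substitution $(x_i,y_i)\mapsto(y_i,-x_i)$, which we call a
{\sf swap}, allows us to interchange $u_i$ and $v_i$.

Let $S_{\le d}$ be the space of polynomials of total degree at most
$d$.  For a left ideal $I$, let $I_d$ be the space of its elements of
total degree at most $d$.  Since $\IN_w(I_d)\subseteq S_{\le d}\cap
\IN_wI$ has dimension $\dim I_d$, the Hilbert function of $S/\IN_wI$
is bounded by that of $A/I$.  Therefore
\begin{equation}\label{upper}
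\dim\Ch_w(M)\le\GKdim M .
\end{equation}

\subsection*{Admissible varieties}
Let $V$ be the space of covectors, with basis $dz_1,\dots,dz_{2n}$,
over $k$ or an extension field.  Let $V_c$ be spanned by the $dz_l$ of
level $c$, and let $\pi_c$ be the skew form on $V$ with
$\pi_c(df,dg)=\{f,g\}_c$.  A variety is {\sf involutive} if its
conormal spaces at smooth points are isotropic for $\sum_c\pi_c$, and
{\sf Lagrangian} if moreover it has pure dimension $n$.

For a subspace $N\subseteq V$, put
$N_{\ge c}=N\cap\bigoplus_{e\ge c}V_e$.  Let $\beta$ be a matrix whose
rows span $N$, and let $\beta'$ consist of its columns of level less
than $c$.  Then
\begin{equation}\label{rank}
\rk\begin{pmatrix}\beta\pi_c\beta^{\mathsf T}&\beta'\\
-\beta'^{\mathsf T}&0\end{pmatrix}
=2\dim(N/N_{\ge c})+\rk\big(\pi_c|_{N_{\ge c}}\big).
\end{equation}
To see this, take the rows of $\beta$ to be a basis extending a basis
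of $N_{\ge c}$, and use the independent nonzero rows of $\beta'$ to
clear the corresponding rows and columns of
$\beta\pi_c\beta^{\mathsf T}$.

We call $N$ {\sf admissible} if the number \eqref{rank} is at most
$2m_c$ for every integer $c$.  A variety is {\sf admissible} if the
conormal space at the generic point of each component is admissible.
Since rank is lower semicontinuous, Theorem~\ref{main} is equivalent
to the assertion that $\Ch_w(M)$ is admissible.  For the same reason,
an irreducible variety that is not admissible has a conormal space
that is not admissible at every point of a dense open subset.

The right side of \eqref{rank} shows two invariance properties.
First, admissibility is preserved when each $V_c$ is multiplied by its
own nonzero scalar.  Second, let $\gr N$ be the direct sum over $c$ of
the projections of $N_{\ge c}$ to $V_c$.  Then $N$ and $\gr N$ have
the same dimension and the same numbers \eqref{rank}, so $N$ is
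admissible if and only if $\gr N$ is.

\begin{lemma}\label{coord}
A coordinate subspace is admissible if and only if it satisfies the
ballot condition.
\end{lemma}

\begin{proof}
For its conormal space $N$, the dimension of $N/N_{\ge c}$ is the
number of vanishing variables of level less than $c$, namely
\[
m_c+\#\{\text{null } i:c_i<c\}-\#\{\text{full } i:c_i<c\}.
\]
The rank of $\pi_c$ on $N_{\ge c}$ is twice the number of null indices
of level $c$.
\end{proof}

\begin{remark}\label{count}
A subspace of $V_c$ can be carried to a coordinate subspace by a
symplectic transformation.  Hence every admissible $N$ has the same
numbers $\dim N_{\ge c}$ and $\rk(\pi_c|_{N_{\ge c}})$ as some
admissible coordinate subspace.  Theorem~\ref{ballot} therefore shows
that all values of these invariants allowed by Theorem~\ref{main}
occur.

If $c_1<\dots<c_n$, read $x_1,y_1,\dots,x_n,y_n$ in order, stepping
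down for a vanishing variable and up otherwise.  The ballot condition
says that this walk, started at $0$, never reaches $-2$.  The
reflection principle gives the count stated in the introduction.  The
same condition is familiar from symplectic tableaux~\cite{DC}.
\end{remark}

\section{Degenerations and Tangent Cones}

For the rest of the paper, $\rho\in\ZZ^{2n}$ is the positive vector
defined by
\[
\rho_l=2c-1\qquad\text{when $z_l$ has level $c$.}
\]
We show that $\IN_\rho$ preserves admissibility, and that
$\IN_{-\rho}$ at a general point detects its failure.  The first lemma
is a form of the classical specialization of conormal spaces in
characteristic zero.

\begin{lemma}\label{dvr}
Let $X\subseteq\AA^{2n}$ be irreducible, let $\lambda\in\ZZ^{2n}$, and
let $Y$ be a component of $\IN_\lambda X$.  Put $F=k(X)(\tau)$ and
$\zeta_l=\tau^{\lambda_l}z_l\in F$.  There is a discrete valuation
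ring $(\cO,\fm)$ with fraction field $F$ that has the following
properties.
\begin{enumerate}
\item[(1)] One has $k[\tau,\zeta]\subseteq\cO$ and $\tau\in\fm$.  A
polynomial $f\in S$ vanishes on $Y$ if and only if $f(\zeta)\in\fm$.
\item[(2)] If $D$ is a $k(\tau)$-derivation of $F$ with
$D\zeta_l\in\cO$ for all $l$, then $Df\in f\cO$ for all $f\in F$.
\item[(3)] Let $N\subseteq F^{2n}$ consist of the $\beta$ with
$\sum\beta_l\,d\zeta_l=0$ in $\Omega_{F/k(\tau)}$.  Then
$N\cap\cO^{2n}$ reduces modulo $\fm$ to the generic conormal space of
$Y$, with scalars extended to $\cO/\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\dim X$.  The variety $Y\times\{0\}$ is a divisor in
$\Spec k[\tau,\zeta]$.  Let $\cO$ be the local ring of the
normalization at the generic point of a divisor above it.  Then (1)
holds, and $\cO/\fm$ is finite over $k(Y)$.

Let $\sigma$ be a uniformizer, and choose
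$\zeta_{l_1},\dots,\zeta_{l_d}$ whose residues form a transcendence
basis of $\cO/\fm$.  In characteristic zero, $\Omega_{\cO/k}$ is free
on $d\sigma$ and the $d\zeta_{l_j}$.  The free $\cO$-module on
$d\sigma/\sigma$ and the $d\zeta_{l_j}$ therefore contains $df/f$ for
every nonzero $f\in F$.  If $\tau$ has valuation $\nu>0$, then the
coefficient of $d\sigma/\sigma$ in $d\tau/\tau$ is congruent to $\nu$
modulo $\fm$, so it is a unit.  Thus $d\tau/\tau$ and the
$d\zeta_{l_j}$ form another basis.  Expanding $df/f$ in this basis and
pairing with $D$ gives (2).

The vectors $(D\zeta_l)_l$, as $D$ ranges over all
$k(\tau)$-derivations, form a $d$-dimensional subspace
$\Theta\subseteq F^{2n}$ whose annihilator is $N$.  The module
$\Theta\cap\cO^{2n}$ is a direct summand of rank $d$.  By (2), each of
its elements comes from a derivation that preserves $\cO$ and $\fm$,
and hence induces a derivation of $\cO/\fm$.  The reduction of
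$\Theta\cap\cO^{2n}$ is therefore contained in the generic tangent
space of $Y$, and the two are equal by dimension.  Taking annihilators
gives (3).
\end{proof}

\begin{proposition}\label{limit}
If a variety $X$ is admissible or involutive, then $\IN_\rho X$ is
admissible.
\end{proposition}

\begin{proof}
We may assume that $X$ is irreducible.  Let $Y$ be a component of
$\IN_\rho X$ and apply Lemma~\ref{dvr} with $\lambda=\rho$.  A
covector belongs to $N$ exactly when multiplying its $l$-th entry by
$\tau^{\rho_l}$, for each $l$, makes it conormal to $X$.  Let the rows
of $\beta$ be a basis of $N\cap\cO^{2n}$.  We must bound the rank of
the reduction modulo $\fm$ of the matrix in \eqref{rank}.

If $X$ is admissible, then so is $N$, because $\rho$ is constant on
each level.  Reduction cannot increase rank, so $Y$ is admissible.

If $X$ is involutive, then
$\sum_e\tau^{4e-2}\beta\pi_e\beta^{\mathsf T}=0$.  Fix $c$.  Let
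$\Omega$ be the invertible $2m_c\times2m_c$ matrix of the form
$\sum_{e<c}\tau^{4(e-c)}\pi_e$, and put
$G=\sum_{e\ge c}\tau^{4(e-c)}\beta\pi_e\beta^{\mathsf T}$.  The
relation becomes $G+\beta'\Omega\beta'^{\mathsf T}=0$.  This says that
the Schur complement of the lower right block of
\[
\begin{pmatrix}G&\beta'\\-\beta'^{\mathsf T}&\Omega^{-1}\end{pmatrix}
\]
is zero, so this matrix has rank $2m_c$.  Its entries lie in $\cO$.
Modulo $\fm$ we have $G\equiv\beta\pi_c\beta^{\mathsf T}$ and
$\Omega^{-1}\equiv0$, which gives the required bound.
\end{proof}

\begin{proposition}\label{cone}
If a variety $X$ is not admissible, then there is a point $b\in X$
such that $\IN_{-\rho}(X-b)$ is not admissible.
\end{proposition}

\begin{proof}
Let $Z$ be a component of $X$ that is not admissible.  Let $Z_c$ be
the closure of its projection to the coordinates of level at least
$c$.  By generic smoothness, we can choose a smooth point $b\in Z$, on
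no other component of $X$, such that the conormal space $N$ at $b$ is
not admissible and each map $Z\to Z_c$ is a submersion at $b$ onto a
neighbourhood of a smooth point.  Then $N_{\ge c}$ is the conormal
space of $Z_c$ at the image of $b$.  After a translation, assume that
$b=0$.

If $g(0)\ne0$, then $\IN_{-\rho}g$ is a nonzero constant.  Hence the
other components contribute nothing, and $\IN_{-\rho}X=\IN_{-\rho}Z$.
Identify covectors with linear forms, and let $\ell\in N_{\ge c}$ have
nonzero projection $\ell_c$ to $V_c$.  Then $\ell$ is the linear part
of a polynomial $f$ that vanishes on $Z$ and involves only variables
of level at least $c$.  The terms of $\ell_c$ have $\rho$-degree
$2c-1$, and all other terms of $f$ have larger $\rho$-degree.  Thus
$\IN_{-\rho}f=\ell_c$.

It follows that $\IN_{-\rho}Z$ lies in the linear space $T$ defined by
$\gr N$.  It contains the origin, so its dimension is
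$\dim Z=\dim T$, and it equals $T$.  Since $N$ is not admissible,
neither is $\gr N$.
\end{proof}

\section{Initial Ideals over a Valued Field}

Let $K$ be the Hahn field of formal sums
$\sum_{\gamma\in\RR}a_\gamma t^\gamma$, with $a_\gamma\in k$, in which
every nonempty subset of the support has a largest element.  The
degree of a nonzero sum is its largest exponent.  The sums of degree
at most zero form a valuation ring $(\cO_K,\fm_K)$ with residue field
$k$.

We shall use the following fact for any valuation ring $\cO$.  If $W$
is a subspace of a finite power of its fraction field, then the
integral vectors of $W$ reduce to a space of dimension $\dim W$.
Indeed, pivoting on a maximal minor of largest size gives a basis of
$W$ with entries in $\cO$ that contains an identity submatrix, and
this is an $\cO$-basis of the integral vectors.

\subsection*{Centres and weights}
Let $a\in K^{2n}$, and let $\mu\in\RR^{2n}$ satisfy
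$\mu_i+\mu_{n+i}>0$ for $1\le i\le n$.  In $A_n(K)$ put
\[
\xi_l=t^{-\mu_l}(z_l-a_l),\qquad\text{so that}\qquad
[\xi_{n+i},\xi_i]=t^{-\mu_i-\mu_{n+i}}\in\fm_K .
\]
The $\cO_K$-span $A^\circ$ of the standard monomials $\xi^\alpha$ is a
subring.  We identify $A^\circ/\fm_KA^\circ$ with $S$ by sending
$\xi_l$ to $z_l$.  For a $K$-subspace $W\subseteq A_n(K)$, let
$\IN_{a,\mu}W$ be the image of $W\cap A^\circ$ in $S$.

If $I\subseteq A_n(K)$ is a left ideal, then $\IN_{a,\mu}I$ is an
ideal.  It is the union of the spaces
$J_d=\IN_{a,\mu}(I_d)\subseteq S_{\le d}$, and
\begin{equation}\label{hilb}
\dim_kJ_d=\dim_KI_d,\qquad S_{\le e}\,J_d\subseteq J_{d+e}.
\end{equation}
Any sequence of subspaces $J_d\subseteq S_{\le d}$ with the second
property homogenizes to an ideal in a polynomial ring in $2n+1$
variables.  It is therefore {\sf finitely generated}: there are
finitely many $f_j\in J_{d_j}$ such that
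$J_d=\sum_jS_{\le d-d_j}f_j$ for all $d$.

\begin{lemma}\label{centre}
Let $I\subseteq A_n(K)$ be a left ideal.
\begin{enumerate}
\item[(1)] If $I=K\otimes_kI'$ for a left ideal $I'\subseteq A$, then
$\IN_{0,w}I=\IN_wI'$.
\item[(2)] Suppose that $\deg(a'_l-a_l)\le\mu_l$ for all $l$, and let
$b_l$ be the coefficient of $t^{\mu_l}$ in $a'_l-a_l$.  Then
$V(\IN_{a',\mu}I)=V(\IN_{a,\mu}I)-b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we have $\IN_w(I'_d)\subseteq\IN_{0,w}(I_d)$, and the two
spaces have the same dimension.  For (2), the generators attached to
$a'$ are $\xi_l-t^{-\mu_l}(a'_l-a_l)$.  They generate the same ring
$A^\circ$, and their old images in $S$ are $z_l-b_l$.
\end{proof}

The next statement is the analogue of \cite[Proposition~5.2]{Sm} and
\cite[Lemma~2.4.6]{MS}, and its proof follows the latter.

\begin{proposition}\label{perturb}
Fix $I$, $a$, $\mu$ and $\lambda\in\ZZ^{2n}$.  For all sufficiently
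small $\varepsilon>0$, one has
$\IN_{a,\mu+\varepsilon\lambda}I=\IN_\lambda(\IN_{a,\mu}I)$.
\end{proposition}

\begin{proof}
Suppose that $P=\sum\kappa_\alpha\xi^\alpha\in I_d\cap A^\circ$ has
nonzero image $f$ in $S$.  Replacing $\mu$ by $\mu+\varepsilon\lambda$
replaces the coefficients of $P$ by
$\kappa_\alpha t^{\varepsilon\lambda\cdot\alpha}$.  For small
$\varepsilon$, those of largest degree are the ones for which
$\deg\kappa_\alpha=0$ and, subject to this, $\lambda\cdot\alpha$ is
maximal.  Hence
$\IN_\lambda f\in\IN_{a,\mu+\varepsilon\lambda}(I_d)$.

The sequence $\IN_\lambda(J_d)$ also satisfies \eqref{hilb}, so it is
finitely generated.  Applying the previous paragraph to finitely many
$P$, we obtain
$\IN_\lambda(J_d)\subseteq\IN_{a,\mu+\varepsilon\lambda}(I_d)$ for all
$d$ at once, provided that $\varepsilon$ is small.  Both sides have
dimension $\dim_KI_d$, so they are equal.  Now take the union over
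$d$.
\end{proof}

\subsection*{Equal levels}
We use Gabber's theorem in the following form \cite[Theorem~II]{G}.

\begin{theorem}[Gabber]\label{gabber}
Let $B$ be a ring with a central element $h$ of square zero, and let
$M$ be a finitely generated $B$-module.  Assume that $B/hB$ is a
commutative noetherian $\QQ$-algebra, and that multiplication by $h$
induces bijections $B/hB\to hB$ and $M/hM\to hM$.  Then the radical of
the annihilator of $M/hM$ in $B/hB$ is closed under the bracket
defined by $fg-gf=h\{f,g\}$. \qed
\end{theorem}

Because $\cO_K$ is not noetherian, we must change the valuation before
applying it.

\begin{proposition}\label{equal}
If $\mu_i+\mu_{n+i}=\gamma>0$ for all $i$, then $V(\IN_{a,\mu}I)$ is
involutive for every left ideal $I\subseteq A_n(K)$ and every $a$.
\end{proposition}

\begin{proof}
Put $h=t^{-\gamma}$.  Choose finitely many
$P_j\in I_{d_j}\cap A^\circ$ whose images $f_j$ generate the sequence
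$(J_d)$.  Let $R\subseteq\cO_K$ be the $k$-algebra generated by $h$
and the coefficients of the $P_j$ in the basis $\xi^\alpha$, and let
$K'$ be its fraction field.  The ideal $R\cap\fm_K$ contains $h$ and
has residue field $k$.  By \cite[II,~7.1.7]{EGA}, the localization of
$R$ at this ideal is dominated by a discrete valuation ring $\cO'$ of
$K'$.  Let $k'$ be the residue field of $\cO'$.

The $\cO'$-span $B$ of the $\xi^\alpha$ is a subring of $A_n(K)$.  It
reduces to $k'\otimes S$, and $P_j\in B$ reduces to $f_j$.  The
$K'$-span of $I_d\cap B$ has dimension at most $\dim_KI_d=\dim_kJ_d$,
so the image of $I_d\cap B$ in $k'\otimes S$ has at most this
dimension.  That image contains the reductions of the $\xi^\alpha P_j$
with $|\alpha|+d_j\le d$, which span $k'\otimes J_d$.  Hence the image
of $I\cap B$ is exactly $k'\otimes\IN_{a,\mu}I$.

Both $B$ and $M'=B/(I\cap B)$ are torsion-free over $\cO'$, so
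Theorem~\ref{gabber} applies to $B/h^2B$ and $M'/h^2M'$.  The bracket
on the polynomial ring $B/hB$ is the standard one, and the maximal
ideal of $\cO'$ is nilpotent modulo $h$.  Thus the radical of
$k'\otimes\IN_{a,\mu}I$ is closed under the standard bracket.
Intersecting with $S$ gives the same for the radical of
$\IN_{a,\mu}I$.
\end{proof}

\section{Lagrangian Varieties and Holonomic Modules}

This section is not needed for Theorem~\ref{main}.  It provides the
modules and varieties that appear in the other two theorems.

\subsection*{From varieties to modules}
We use the rank one connection defined by the canonical one-form on a
Lagrangian variety.  The point is to choose the polarization so that
differentiation has lower order than multiplication.

\begin{proposition}\label{quantize}
If $L$ is Lagrangian and $Z$ is a component of $\IN_wL$, then $Z$ is a
component of $\Ch_w(M)$ for some holonomic module $M$.
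\end{proposition}

\begin{proof}
We may assume that $L$ is irreducible and, after doubling $w$, that
the numbers $h_i=(v_i-u_i)/2$ are integers.  Apply Lemma~\ref{dvr} to
$L$, $w$ and $Z$.  As $D$ ranges over the $k(\tau)$-derivations of
$F$, the vectors $(\tau^{-h_i}Dx_i,\tau^{h_i}Dy_i)_i$ form a
Lagrangian subspace $\Lambda\subset F^{2n}$.  The reduction of
$\Lambda\cap\cO^{2n}$ is again Lagrangian.  On any Lagrangian
subspace, a maximal independent set of $x_i$, together with the $y_j$
for the remaining indices $j$, is a coordinate system.  After swaps,
we may therefore assume that $\Lambda$ is the graph over the
$x$-coordinates of a matrix with entries in $\cO$.

Thus $x_1,\dots,x_n$ is a transcendence basis of $k(L)$.  Write
$\partial_j$ for the dual derivations and $\phi_i$ for the restriction
of $y_i$ to $L$.  We have $\partial_j\phi_i=\partial_i\phi_j$ and
$\tau^{h_i+h_j}\partial_j\phi_i\in\cO$.  The derivation
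$D_j=\tau^{v_j-1}\partial_j$ satisfies
\[
D_j(\tau^{u_i}x_i)=\delta_{ij}\tau^{c_j-1},\qquad
D_j(\tau^{v_i}\phi_i)
=\tau^{(c_i+c_j)/2-1}\cdot\tau^{h_i+h_j}\partial_j\phi_i .
\]
These elements lie in $\cO$, so $D_j\cO\subseteq\cO$ by
Lemma~\ref{dvr}(2).

Let $A$ act on $F$, with $x_j$ acting by multiplication and $y_j$ by
$\partial_j+\phi_j$.  Then $\tau^{v_j}y_j$ acts as
$\tau D_j+\zeta_{n+j}$.  Hence each operator $\tau^{w_l}z_l$ preserves
$\cO$ and is congruent modulo $\fm$ to multiplication by $\zeta_l$.
If $P\in A$ has $w$-degree $d$, it follows that
\[
\tau^dP\cdot1\equiv(\IN_wP)(\zeta)\pmod\fm .
\]
So $\IN_wP$ vanishes on $Z$ whenever $P\cdot1=0$.  In other words,
$Z\subseteq\Ch_w(M)$ for $M=A\cdot1$.

For a suitable nonzero $g\in k[x]$, the module $M$ lies in the
coordinate ring of an open subset of $L$ that is finite and \'etale
over $\Spec k[x,1/g]$.  This ring is a finite $k[x,1/g]$-module with
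an integrable connection, so it is a holonomic $A$-module
\cite[Theorem~3.2.3]{HTT}.  Thus $M$ is holonomic.  Since $\dim Z=n$,
inequality \eqref{upper} shows that $Z$ is a component.
\end{proof}

\subsection*{From modules to varieties}
Over a field $\kappa$ of characteristic $p$, the centre of
$A_n(\kappa)$ is $\kappa[z_1^p,\dots,z_{2n}^p]$.  The support of a
module over the centre is its {\sf $p$-support}, a subvariety of an
affine space with coordinates $z_l^p$.  The following is contained in
statements (b) and (d) of the introduction of \cite{Bi}.

\begin{theorem}[Bitoun]\label{bitoun}
Let $R\subset k$ be a finitely generated ring, and let $M_R$ be a
finitely generated $A_n(R)$-module such that $k\otimes_RM_R$ is
nonzero and holonomic.  There is an integer $e$ such that, at all
closed points of a dense open subset of $\Spec R$, the $p$-support of
the fibre of $M_R$ is Lagrangian and has degree at most $e$. \qed
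\end{theorem}

\begin{proposition}\label{classical}
If $M$ is holonomic and $Z$ is an $n$-dimensional component of
$\Ch_w(M)$, then $Z$ is a component of $\IN_wL$ for some Lagrangian
variety $L$.
\end{proposition}

\begin{proof}
We may assume that $M=A/I$.  Choose a finitely generated ring
$R\subset k$ over which generators of $I$ and of the ideal of $Z$ are
defined.  Let $I_R\subseteq A_n(R)$ be generated by the former, and
let $Z_R$ be the closure of the image of $Z$ in $\AA_R^{2n}$.  Then
$\IN_wI_R$ vanishes on $Z_R$.  After localizing $R$, we may assume
that $R[z]/\IN_wI_R$ is flat over $R$ and that the conclusion of
Theorem~\ref{bitoun} holds at every closed point.

Let $\fs$ be a closed point, of characteristic $p$, and let $\kappa$
be an algebraic closure of its residue field.  By flatness, the Rees
parameter remains a nonzero-divisor on the Rees module of $A_n(R)/I_R$
after tensoring with $\kappa$.  Hence $\IN_wI_\kappa$ is generated by
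the image of $\IN_wI_R$, and it vanishes on $Z_\kappa$.  Consider the
ideal of all $g\in\kappa[z]$ for which the polynomial $g^p$, regarded
as a central element of $A_n(\kappa)$, lies in $I_\kappa$.  Its zero
set $Y_\fs$ is the conjugate of the $p$-support by the inverse
Frobenius automorphism of $\kappa$, so it is Lagrangian of degree at
most $e$.  For each such $g$ we have $(\IN_wg)^p\in\IN_wI_\kappa$.
Therefore $Z_\kappa\subseteq\IN_wY_\fs$.

It remains to lift to characteristic zero.  Each $Y_\fs$ is cut out,
as a set, by polynomials of degree at most $e$, and the number of
polynomials needed is bounded.  Their coefficients give a point above
$\fs$ in a fixed affine space over $R$.  The closure of the set of
these points has an irreducible component $H$ that dominates
$\Spec R$, and the chosen points that lie on $H$ are dense in it.
Give $H$ its reduced structure.  Let $\cY\subseteq\AA^{2n}_H$ be the
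reduced universal zero set, let $\cY'$ be the closure of
$\{(\tau^{w_1}z_1,\dots,\tau^{w_{2n}}z_{2n},\tau):z\in\cY,\
\tau\ne0\}$, and let $\cY_0$ be the subscheme $\tau=0$ of $\cY'$.

The generic point of $H$ has characteristic zero.  After shrinking
$H$, we may thus assume that the fibres of $\cY$ are geometrically
reduced and that $\cY$, $\cY_0$ and $Z_H$ are flat over $H$
\cite[IV, 6.9.1 and 9.7.7]{EGA}.  Flatness of $\cY_0$ keeps $\tau$ a
nonzero-divisor on each fibre of $\cY'$.  So the geometric fibres of
$\cY_0$ are the initial varieties of those of $\cY$.

Flat morphisms of finite type are open.  Hence the fibres over the
chosen points are dense both in $Z_H$ and in the smooth locus of
$\cY\to H$, which is reduced.  It follows that $Z_H\subseteq\cY_0$ as
sets, and that the symplectic form vanishes on the smooth locus of
every fibre of $\cY$.  Since $H$ dominates $\Spec R$ and $k$ is
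algebraically closed, $H$ has a $k$-point above $R\subset k$.  The
fibre there is an isotropic variety whose initial variety contains
$Z$.  Choose a component $L$ of it with $Z\subseteq\IN_wL$.  Isotropy
gives $\dim L\le n$, and $\dim Z=n$ forces equality.  Thus $L$ is
Lagrangian and $Z$ is a component of $\IN_wL$.
\end{proof}

\subsection*{A symplectic plane}
Every admissible coordinate subspace will be built from the following
example, which extends the one in \cite[Section~1]{Sm} to all weights.

\begin{proposition}\label{plane}
Let $n=2$ and $c_1<c_2$, and let $T$ be the plane $x_2=y_2=0$.  Then
$T$ is a component of $\Ch_w(M)$ for some $M$.  If all entries of $w$
are positive, then $T=\Ch_w(M)$ for some $M$.
\end{proposition}

\begin{proof}
After a swap, assume that $u_1>0$.  Since $c_1-v_2<u_2$, there is a
nonzero rational number $\alpha=p/q$ with $c_1-v_2<\alpha u_1<u_2$.
Let $L$ be the closure of the surface parametrized by $s\ne0$ and
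$y_1$, with
\[
x_1=s^q,\qquad x_2=s^p,\qquad y_2=-\alpha^{-1}s^{q-p}y_1 .
\]
The form $y_1\,dx_1+y_2\,dx_2$ vanishes on $L$, so $L$ is Lagrangian.
Take $s$ and $y_1$ to be constant multiples of $\tau^{-u_1/q}$ and
$\tau^{-v_1}$.  Then $\tau^{u_2}x_2$ and $\tau^{v_2}y_2$ are constant
multiples of $\tau^{u_2-\alpha u_1}$ and $\tau^{v_2-c_1+\alpha u_1}$,
and both exponents are positive.  Hence $T$ is a component of
$\IN_wL$, and Proposition~\ref{quantize} gives the first assertion.

For the second, let $A_1$ be generated by $x_1$ and $y_1$.  Call a
rational number $\theta$ {\sf attained} if there is a free left
$A_1$-module $E\ne0$, filtered by assigning rational degrees to a
finite basis, with $A_1$-linear endomorphisms $\xi,\eta$ that satisfy
$[\eta,\xi]=1$ and raise degrees by at most $\theta c_1$ and
$(1-\theta)c_1$ respectively.  Right multiplication by $x_1$ and
$-y_1$ on $A_1$ shows that $u_1/c_1$ is attained.

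Suppose that $\theta$ is attained.  The pair $(\eta,-\xi)$ attains
$1-\theta$.  On $E\oplus E$, with the degrees in the second summand
raised by $\theta c_1/2$, put
\[
\xi'=\begin{pmatrix}0&\xi\\1&0\end{pmatrix},\qquad
\eta'=\begin{pmatrix}0&2\xi\eta+1\\2\eta&0\end{pmatrix}.
\]
These are the formulas for the substitution $\xi'=\sqrt\xi$.  One has
$[\eta',\xi']=1$, and the two maps raise degrees by at most
$\theta c_1/2$ and $(1-\theta/2)c_1$.  So $\theta/2$ is attained.

The attained numbers are thus stable under $\theta\mapsto\theta/2$ and
$\theta\mapsto(1+\theta)/2$, and hence are dense in $[0,1]$.  As
$u_2$ and $v_2$ are positive and $u_2+v_2>c_1$, some attained $\theta$
satisfies $\theta c_1<u_2$ and $(1-\theta)c_1<v_2$.  Let $x_2$ and
$y_2$ act on the corresponding $E$ by $\xi$ and $\eta$.  Multiply $w$
and the degrees of the basis by a common denominator.  The filtration
is then a good filtration of the $A$-module $E$.  The module $\gr E$
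is free over $k[x_1,y_1]$ and is killed by $x_2$ and $y_2$, so
$\Ch_w(E)=T$.
\end{proof}

\section{The Irreducible Components}

We now assemble the proofs of the theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $M=A/I'$.  Put $I=K\otimes_kI'$.  For $a\in K^{2n}$
and $0\le s\le\frac14$, define
\[
w(s)=w-s\rho,\qquad X(a,s)=V\big(\IN_{a,w(s)}I\big).
\]
We have $w_i(s)+w_{n+i}(s)=(1-4s)c_i+2s$.  These numbers are positive,
and at $s=\frac14$ they are all equal.  By Lemma~\ref{centre}(1),
$X(0,0)=\Ch_w(M)$.

Call a pair $(a,s)$ {\sf bad} if $s<\frac14$ and $X(a,s)$ is not
admissible.  Admissibility always refers to the original levels $c_i$.
We show that there is no bad pair.  Say that $(a',s')$ {\sf refines}
$(a,s)$ if $s'\ge s$ and $\deg(a'_l-a_l)\le w_l(s)$ for all $l$.  This
relation is transitive, because each $w_l(s)$ decreases with $s$.  We
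make three observations.

\smallskip
(a) \emph{If $(a,s)$ is bad and $(a',s)$ refines it, then $(a',s)$ is
bad.}  Indeed, $X(a',s)$ is a translate of $X(a,s)$ by
Lemma~\ref{centre}(2).

\smallskip
(b) \emph{Every bad pair $(a,s)$ has a bad refinement $(a',s')$ with
$s'>s$.}  Choose $b\in X(a,s)$ as in Proposition~\ref{cone}, and put
$a'_l=a_l+b_lt^{w_l(s)}$.  By Lemma~\ref{centre}(2) and
Proposition~\ref{perturb}, for small $\varepsilon>0$ we have
\[
X(a',s+\varepsilon)=\IN_{-\rho}\big(X(a,s)-b\big),
\]
and this variety is not admissible.

\smallskip
(c) \emph{If the pairs $(a,s_j)$ are bad and $s_j$ increases strictly
to $s^*$, then $(a,s^*)$ is bad.}  For large $j$,
Proposition~\ref{perturb} gives $X(a,s_j)=\IN_\rho X(a,s^*)$.  By
Proposition~\ref{limit}, the variety $X(a,s^*)$ is neither admissible
nor involutive.  Proposition~\ref{equal} then rules out
$s^*=\frac14$.

\smallskip
Now suppose that $(a^{(0)},s_0)$ is bad.  Given a bad pair
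$(a^{(j)},s_j)$, let $\sigma_j$ be the supremum of $s$ over its bad
refinements $(a,s)$.  By (b), we can choose a bad refinement
$(a^{(j+1)},s_{j+1})$ with $s_{j+1}>s_j$ and
$s_{j+1}>\sigma_j-2^{-j}$.  Let $s^*$ be the limit of the $s_j$.

For $\gamma>w_l(s^*)$, the coefficient of $t^\gamma$ in $a^{(j)}_l$ is
independent of $j$ as soon as $w_l(s_j)<\gamma$.  Let $a_l$ be the
formal sum with these coefficients and no others.  Above each
$w_l(s_j)$ it agrees with $a^{(j)}_l$.  Consequently $a_l\in K$, and
$\deg(a_l-a_l^{(j)})\le w_l(s_j)$ for all $j$.

By (a), every pair $(a,s_j)$ is bad, so $(a,s^*)$ is bad by (c).  By
(b), it has a bad refinement $(a',s')$ with $s'>s^*$.  This pair
refines every $(a^{(j)},s_j)$, whence
\[
s'\le\sigma_j<s_{j+1}+2^{-j}\qquad\text{for all } j .
\]
Letting $j$ tend to infinity gives $s'\le s^*$, a contradiction.  Thus
$(0,0)$ is not bad, and $\Ch_w(M)$ is admissible.
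\end{proof}

\begin{proof}[Proof of Theorem~\ref{ballot}]
Necessity follows from Theorem~\ref{main} and Lemma~\ref{coord}.
Conversely, let $T$ satisfy the ballot condition.  Taking the null
indices in order of increasing level, we can match them with distinct
full indices of strictly smaller level.  Then $T$ is a product of two
kinds of factor.  Each matched pair gives a plane as in
Proposition~\ref{plane}.  Each remaining index $i$ gives the line
$x_i=0$, the line $y_i=0$ or the whole plane, and these are the
characteristic varieties of $A_1/A_1x_i$, $A_1/A_1y_i$ and $A_1$.  The
external tensor product of the corresponding modules has $T$ as a
component of its characteristic variety.  When $w$ is positive, we may
choose the factors so that this variety equals $T$, and direct sums
then realize unions.
\end{proof}

\begin{remark}
Positivity cannot be dropped from the second assertion.  Let $n=2$,
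$u_1,v_1>0$, $u_2=0$ and $v_2>c_1$.  Good filtrations are then bounded
below.  If $x_2$ vanishes on $\Ch_w(M)$, it therefore acts locally
nilpotently on $M$.  By Kashiwara's equivalence
\cite[Theorem~1.6.1]{HTT}, $M$ is an external tensor product with
$A_1/A_1x_2$.  So $\Ch_w(M)$ is never the plane $x_2=y_2=0$.
\end{remark}

For the last proof we need Smith's purity theorem
\cite[Theorem~1.2]{Sm}: if every nonzero submodule of $M$ has
Gelfand--Kirillov dimension at least $d$, then every component of
$\Ch_w(M)$ has dimension at least $d$.

\begin{proof}[Proof of Theorem~\ref{minimal}]
Proposition~\ref{quantize} gives sufficiency and the final assertion.
Conversely, let $Z$ be an $n$-dimensional component of $\Ch_w(M)$, and
let $M'$ be the largest holonomic submodule of $M$.  The quotient
$M/M'$ has no nonzero holonomic submodule, so by the purity theorem
every component of $\Ch_w(M/M')$ has dimension at least $n+1$.  Hence
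$Z$ is a component of $\Ch_w(M')$, and Proposition~\ref{classical}
applies.
\end{proof}

We close by showing that, for nonlinear varieties,
Theorem~\ref{minimal} contains an obstruction that the tangent spaces
do not see.

\begin{example}
Let $n=2$, $u=(1,2)$ and $v=(1,1)$, so that the levels are $2$ and
$3$.  The $w$-homogeneous surface $Z$ defined by $y_2=0$ and
$x_1y_1=x_2$ is admissible, by \eqref{rank}.  We claim that it is not
a component of any $\Ch_w(M)$.

Otherwise $Z$ is a component of $\IN_wL$ for an irreducible Lagrangian
$L$.  Apply Lemma~\ref{dvr} and write $\zeta=(X_1,X_2,Y_1,Y_2)$.  The
residues of $X_1$ and $X_2$ are algebraically independent.  So $Y_1$
and $Y_2$ expand as Puiseux series in $\tau$ whose coefficients are
algebraic functions of $X_1$ and $X_2$, and the constant term of $Y_1$
is $X_2/X_1$.  The vanishing of the symplectic form on $L$ reads
$\partial Y_2/\partial X_1=\tau\,\partial Y_1/\partial X_2$.  The
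coefficient $\psi$ of $\tau$ in $Y_2$ thus satisfies
$\partial\psi/\partial X_1=1/X_1$, which is impossible for an
algebraic function.
\end{example}

\end{document}
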